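\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Simple algebras of prescribed growth]{Simple algebras of prescribed growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Greenfeld's theorem that a wide range of super-polynomial functions are growth types of finitely generated simple algebras, and of just-infinite primitive monomial algebras.

The underlying uniformly recurrent word is given by a one-line recursion. Just-infinitude, primitivity and simplicity all follow from a single lemma on the ideals of its monomial algebra.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\mathbb{N}\rightarrow\mathbb{N}$ is a function subject to the two evident constraints on the growth of an infinite-dimensional, finitely generated algebra:
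\begin{itemize}
\item $f$ is increasing;
\item $f$ is submultiplicative, that is, $f(m+n)\leq f(m)f(n)$ for all $m,n$.
\end{itemize}
We write $f\sim g$ if $f(n)\leq g(Cn)\leq f(Dn)$ for some constants $C,D$ and all $n$. The \emph{growth type} of an algebra is the class of its growth function under this relation.

Bartholdi and Smoktunowicz \cite{BS} realized $f$ as the growth type of a monomial algebra whenever $nf(n)\leq f(\alpha n)$ for some constant $\alpha$. Greenfeld \cite{G1} made these algebras primitive and asked about simple algebras. In \cite[Theorems~2.1 and~2.3]{G2} he showed, under two further conditions on $f$, that the monomial algebra can be taken just-infinite and primitive, and that there is a finitely generated simple algebra of the same growth type.

The proof in \cite{G2} builds a uniformly recurrent word by an induction which attends to one monomial at a time, with waiting times governed by an auxiliary function. The growth estimate is taken from \cite{BS} and just-infinitude from \cite{BBL}. Primitivity is deduced from Okni\'nski's trichotomy \cite{O} together with \cite{BF,Bergman,FP}. The simple algebra is supplied by Nekrashevych's work on \'etale groupoids \cite{N}.

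More general realization theorems have since been found. Greenfeld, Moreira and Zelmanov constructed minimal \cite[Proposition~1.2]{GMZ} and strictly ergodic \cite{GMZ2} subshifts with complexity between $f(n)$ and $nf(n)$, up to rescaling. Together with Leemann \cite{GLMZ} they obtained complexity $nf(n)$, and simple algebras of growth $n^2f(n)$. Both \cite{GMZ} and \cite{GLMZ} pass from words to simple algebras by means of \cite{N}.

In this paper we prove both theorems of \cite{G2} in full, using nothing beyond K\"onig's lemma and the existence of maximal one-sided ideals. There are two simplifications. First, we index the words by residues, and at the $j$-th step select an arithmetic progression of indices \emph{starting at $j$}. Since $j$ runs through every residue class, all monomials are attended to automatically, and the induction becomes the formula \eqref{recursion}. Second, we show in a few lines that every non-zero ideal of the monomial algebra contains all long monomials, and hence a power of the sum $T$ of the generators. This gives just-infinitude at once. It gives primitivity because $T$ fixes a non-zero vector in some simple module, and simplicity once $T$ is inverted.

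Several ingredients are borrowed. The block construction and the count of its factors come from \cite{BS}, and the idea of forcing recurrence by a common suffix comes from \cite{G2}. Lemma~\ref{ideals} combines the usual leading monomial argument (compare \cite{BBL}) with the minimal rank argument familiar from Levitzki's theorem on semigroups of nilpotent matrices. The use of $1-T$ is the standard way to see that homogeneous elements of positive degree in the Jacobson radical are nilpotent. The simple algebra is the one of \cite{N}, and its description as a localization at $T$ is noted in \cite[Section~2]{BG}. Whatever we need from these sources is proved below.

Algebras are associative and unital, over an arbitrary field $k$. An algebra is \emph{just-infinite} if it is infinite-dimensional and its non-zero ideals have finite codimension. For a bi-infinite word $w$ over a finite alphabet $X$, let $p_w(n)$ be the number of its factors (subwords) of length $n$; this is non-decreasing in $n$. We call $w$ \emph{uniformly recurrent} if each factor of $w$ occurs in all sufficiently long factors. The monomial algebra $A_w$ is the quotient of $k\langle X\rangle$ by the words which are not factors of $w$. The factors form a basis of $A_w$, and we grade $A_w$ by length.

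\section{Monomial algebras and simple algebras of prescribed growth}

We first recall the shape of the algebras of \cite{BS}. Put
\[
c_j=\left\lceil \frac{f(2^{j+1})}{f(2^j)}\right\rceil,\qquad N_0=f(1),\qquad N_{j+1}=c_jN_j\qquad (j\geq 0).
\]
Rounding up a number $\geq 1$ at most doubles it, so
\begin{equation}\label{size}
f(2^j)\leq N_j\leq 2^jf(2^j).
\end{equation}
By submultiplicativity, $c_j\leq f(2^j)\leq N_j$.

Let $W_0=X$ be an alphabet of $N_0$ letters. For each $j$ choose a subset $C_j\subseteq W_j$ of size $c_j$, and set $W_{j+1}=C_jW_j$. Thus $W_j$ consists of $N_j$ words of length $2^j$. Let $L$ be the set of all factors of words in $\bigcup_j W_j$. We call the quotient of $k\langle X\rangle$ by the words outside $L$ a \emph{Bartholdi--Smoktunowicz algebra} for $f$. The only freedom lies in the choice of the sets $C_j$.

\begin{thm}[{\cite[Theorem~2.1]{G2}}]\label{monomial}
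Suppose that:
\begin{itemize}
\item[(a)] there is a constant $\alpha$ with $nf(n)\leq f(\alpha n)$ for all $n$;
\item[(b)] $f(2^{j+1})/f(2^j)^2\rightarrow 0$ as $j\rightarrow\infty$.
\end{itemize}
Then some Bartholdi--Smoktunowicz algebra $R$ for $f$ is just-infinite, primitive and of growth type $\sim f$. Moreover, $R=A_w$ for a uniformly recurrent word $w$ with $p_w\sim f$.
\end{thm}

In \cite{G2} it is also assumed that $\prod_j\bigl(1+f(2^j)/f(2^{j+1})\bigr)$ converges, which we do not need. As $f$ is increasing, we may take $\alpha$ to be a positive integer.

Here is our choice of the sets $C_j$. Let $M_j$ be the largest factorial not exceeding $N_j/c_j$. By \eqref{size} and (b),
\[
\frac{N_j}{c_j}\geq \frac{f(2^j)^2}{2f(2^{j+1})}\longrightarrow\infty,
\]
so any given positive integer divides $M_j$ for all large $j$. We list the words of $W_j$ as $w_j(r)$, where the integer $r$ is read modulo $N_j$. The letters $w_0(r)$ are listed in any order, and
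\begin{equation}\label{recursion}
w_{j+1}(aN_j+b)=w_j(j+aM_j)\,w_j(b)\qquad (0\leq a<c_j,\ \ 0\leq b<N_j).
\end{equation}
In other words, $C_j=\{w_j(j+aM_j): 0\leq a<c_j\}$. This set does have $c_j$ elements, because $c_jM_j\leq N_j$.

The theorem rests on two lemmas, one about words and one about ideals.

\begin{lem}\label{words}
For this choice of the sets $C_j$, the set $L$ is the set of factors of a uniformly recurrent bi-infinite word $w$, and
\[
N_j\leq p_w(2^j)\leq 2^{j+2}N_{j+1}\qquad\text{for all } j.
\]
\end{lem}

\begin{proof}
By \eqref{recursion}, $w_{j+1}(r)$ ends with $w_j(r)$. Hence $w_j(r)$ ends with $w_i(r)$ whenever $i\leq j$. In particular, given $j$, each word of $L$ is a factor of a word of $W_m$ for some $m>j$. A word of $W_m$ is a product of words of $W_{j+1}=C_jW_j$, so it is a string of blocks of length $2^j$, taken alternately from $C_j$ and from $W_j$.

Let $u\in L$, say $u$ is a factor of $w_i(r)$. Choose $j\geq i$ with $j\equiv r\pmod{N_i}$, so large that $N_i$ divides $M_j$. Then every word $w_j(j+aM_j)$ of $C_j$ ends with $w_i(j+aM_j)=w_i(r)$, and so contains $u$. A word of $L$ of length at least $3\cdot 2^j$ covers a whole block from $C_j$, so it contains $u$ as well.

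Since $L$ is infinite and closed under taking factors, K\"onig's lemma gives a bi-infinite word $w$ all of whose factors lie in $L$. By the previous paragraph, every word of $L$ occurs in $w$, and $w$ is uniformly recurrent.

The lower bound holds because $W_j\subseteq L$. For the upper bound, a word of $L$ of length $2^j$ lies within two adjacent blocks. It therefore occupies one of $2^j+1$ positions in one of the at most $2N_{j+1}$ words of $C_jW_j\cup W_jC_j$.
\end{proof}

\begin{lem}\label{ideals}
Let $w$ be a uniformly recurrent word with $p_w$ unbounded. Then every non-zero ideal $I$ of $A_w$ contains all sufficiently long monomials. In particular, $I$ contains a power of $T=\sum_{x\in X}x$.
\end{lem}

\begin{proof}
Put $Q=A_w/I$. Order words first by length and then lexicographically. Let $z$ be the largest factor of $w$ appearing in some fixed non-zero element of $I$. In $Q$, the word $z$ is a linear combination of smaller words, and hence so is every word containing $z$. By induction, $Q$ is spanned by the factors of $w$ which avoid $z$. There are finitely many of these, so $\dim_k Q<\infty$.

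Choose a factor $u$ of $w$ with $\dim_k uQ$ minimal, and a non-empty word $v$ such that $uvu$ is also a factor. We have $uvuQ\subseteq uQ$, and by minimality equality holds. So $y=uv$ satisfies $y^nuQ=uQ$ for all $n$.

Now $y$ is nilpotent in $A_w$. Otherwise all powers of $y$ would be factors of $w$. By uniform recurrence every factor of $w$ would then occur in a power of $y$, and $p_w$ would be bounded by the length of $y$. Hence $uQ=0$, that is, $u\in I$. All sufficiently long factors of $w$ contain $u$, so they lie in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monomial}]
Take $w$ from Lemma~\ref{words}. Then $R=A_w$ is a Bartholdi--Smoktunowicz algebra for $f$, with growth function
\[
\gamma(n)=\dim_k R_{\leq n}=p_w(0)+\cdots+p_w(n).
\]
Given $n$, choose $j$ with $n\leq 2^j<2n$. By \eqref{size} and Lemma~\ref{words},
\begin{gather*}
f(n)\leq N_j\leq p_w(2n)\leq\gamma(2n),\\
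p_w(n)\leq\gamma(n)\leq 2n\cdot 2^{2j+3}f(2^{j+1})\leq (4n)^3f(4n)\leq f(4\alpha^3n),
\end{gather*}
where the last step is (a) applied three times. Thus $\gamma\sim p_w\sim f$. In particular $p_w$ is unbounded, and $R$ is just-infinite by Lemma~\ref{ideals}.

For every $n$, the element $T^n$ is the sum of all factors of length $n$, so it is non-zero. A right inverse of $1-T$ would have homogeneous components $1,T,T^2,\dots$, infinitely many of them non-zero, which is impossible. So $1-T$ lies in a maximal right ideal $\mathfrak{m}$. In the simple module $R/\mathfrak{m}$, the non-zero vector $1+\mathfrak{m}$ is fixed by $T$. Hence the annihilator of this module contains no power of $T$, and by Lemma~\ref{ideals} it is zero. Thus $R$ is right primitive, and the same argument works on the left.
\end{proof}

\subsection{Simple algebras}

It remains to invert $T$.

\begin{thm}[{\cite[Theorem~2.3]{G2}}]\label{simple}
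If $f$ satisfies {\rm (a)} and {\rm (b)}, then $f$ is the growth type of a finitely generated simple algebra.
\end{thm}

\begin{proof}
Let $R=A_w$ and $\gamma$ be as above, and write $w[i]$ for the $i$-th letter of $w$. Let the letters $x\in X$ act from the right on a vector space with basis $(e_i)_{i\in\mathbb{Z}}$ by
\[
e_ix=\begin{cases} e_{i+1} & \text{if } w[i]=x,\\ 0 & \text{otherwise.}\end{cases}
\]
A word of length $m$ sends $e_i$ to $e_{i+m}$ if it occurs in $w$ at position $i$, and to $0$ otherwise. So this is an action of $R$, in which $T$ is the invertible shift $e_i\mapsto e_{i+1}$. No power of $T$ acts as zero, so the action is faithful by Lemma~\ref{ideals}.

Let $S$ be the algebra of operators generated by $R$ and $T^{-1}$, with generating subspace $V=\Span_k\bigl(\{1,T^{-1}\}\cup X\bigr)$. We claim that
\begin{equation}\label{sandwich}
T^nV^nT^n\subseteq R_{\leq 3n}.
\end{equation}
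Let $s$ be a product of at most $n$ elements of $X\cup\{T^{-1}\}$. Let $m\in[n,3n]$ be the degree of $T^nsT^n$, where $T^{-1}$ is given degree $-1$. When $T^nsT^n$ is applied to $e_i$, the factor $s$ moves the index from $i+n$ to $i+m-n$ in at most $n$ steps of size one, so the index stays in $[i,i+m]$. The vector is killed only if some letter of $s$, making a step from $h$ to $h+1$, differs from $w[h]$; here $i\leq h<i+m$. Hence $e_iT^nsT^n$ is either $e_{i+m}$ or $0$, and which of the two occurs depends only on the factor $w[i]\cdots w[i+m-1]$. So $T^nsT^n$ is the sum of those factors of length $m$ which give $e_{i+m}$. This proves \eqref{sandwich}.

Since $R_{\leq n}\subseteq V^n$ and $T$ is invertible, \eqref{sandwich} gives
\[
\gamma(n)\leq\dim_k V^n\leq\gamma(3n),
\]
so $S$ has growth type $\sim f$. If $J$ is a non-zero ideal of $S$, then \eqref{sandwich} shows that $J\cap R\neq 0$. By Lemma~\ref{ideals}, $J$ contains a power of $T$, which is a unit. Thus $S$ is simple.
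\end{proof}

\section{The conditions on the growth function}

Condition (b) can always be arranged within the growth type. We thus reach every function of the class treated in \cite{BS}, exponential functions included. This extension is not new, as it also follows from \cite[Proposition~1.2]{GMZ} and the results used in \cite{G2}.

\begin{cor}
If $f$ satisfies {\rm (a)}, then $f$ is the growth type of a finitely generated, just-infinite, primitive monomial algebra, and of a finitely generated simple algebra.
\end{cor}

\begin{proof}
The function $g(n)=(n+1)f(n)$ is increasing and submultiplicative. It satisfies (a), since $ng(n)\leq (n+1)f(\alpha n)\leq g(\alpha n)$. It satisfies (b), since $g(2n)/g(n)^2\leq (2n+1)/(n+1)^2$. Also $f(n)\leq g(n)\leq 2nf(2n)\leq f(2\alpha n)$, so $g\sim f$. Apply Theorems~\ref{monomial} and~\ref{simple} to $g$.
\end{proof}

Conversely, when (b) holds, submultiplicativity can be dropped. Section~2 used it only for the inequality $c_j\leq N_j$, which by (b) fails for at most finitely many $j$. Taking $Kf(1)$ letters, for a large integer $K$, multiplies every $N_j$ by $K$ and restores the inequality. The upper bound on $\gamma(n)$ then becomes $K(4n)^3f(4n)\leq f(4K\alpha^3n)$, and nothing else changes.

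\begin{thebibliography}{99}

\bibitem{BF}
K.~I.~Beidar, Y.~Fong, \textit{On radicals of monomial algebras}, Comm. Algebra 26 (1998), 3913--3919.

\bibitem{BG}
J.~P.~Bell, B.~Greenfeld, \textit{Amenability of monomial algebras, minimal subshifts and free subalgebras}, arXiv:2211.06563.

\bibitem{BBL}
A.~Ya.~Belov, V.~V.~Borisenko, V.~N.~Latyshev, \textit{Monomial algebras}, J. Math. Sci. (New York) 87 (1997), 3463--3575.

\bibitem{Bergman}
G.~M.~Bergman, \textit{On Jacobson radicals of graded rings}, preprint, 1975.

\bibitem{FP}
J.~Farina, C.~Pendergrass-Rice, \textit{A few properties of just infinite algebras}, Comm. Algebra 35 (2007), 1703--1707.

\bibitem{G1}
B.~Greenfeld, \textit{Prime and primitive algebras with prescribed growth types}, arXiv:1604.07477.

\bibitem{G2}
B.~Greenfeld, \textit{Growth of monomial algebras, simple rings and free subalgebras}, arXiv:1706.09845.

\bibitem{GLMZ}
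B.~Greenfeld, P.-H.~Leemann, C.~G.~Moreira, E.~Zelmanov, \textit{Polynomial complexity, random graphs, and strict ergodicity}, arXiv:2611.08973.

\bibitem{GMZ}
B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov, \textit{On the complexity of subshifts and infinite words}, arXiv:2408.03403.

\bibitem{GMZ2}
B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov, \textit{Complexity and recurrence in infinite words and related structures}, arXiv:2508.16840.

\bibitem{N}
V.~Nekrashevych, \textit{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. 26 (2016), 375--397.

\bibitem{O}
J.~Okni\'nski, \textit{Trichotomy for finitely generated monomial algebras}, J. Algebra 417 (2014), 145--147.

\bibitem{BS}
A.~Smoktunowicz, L.~Bartholdi, \textit{Images of Golod--Shafarevich algebras with small growth}, Q. J. Math. 65 (2014), 421--438.

\end{thebibliography}

\end{document}
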